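\documentclass[pra,twocolumn]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\DeclareMathOperator{\tr}{Tr}
\newcommand*{\eq}[1]{Eq.~(\ref{#1})}

\begin{document}
\title{Spin-lattice relaxation of multiple-quantum NMR coherences and the entanglement temperature of spin chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Multiple-quantum NMR is studied at arbitrary temperatures in a chain of $N$ spins with the nearest neighbour coupling $D$, where every spin relaxes independently in a time $T_{MQ}$. For weak relaxation the coherences decay non-exponentially on the time scale $\sqrt{T_{MQ}/D}$. The decay rate of their total intensity is shown to give a lower bound on the entanglement of the chain. It is proved that the highest temperature at which the multiple-quantum signals reveal entanglement between two segments of the chain is proportional, within constant factors, to $\min(N,\sqrt{DT_{MQ}})$. The limit of 27~mK known for spin pairs at 500~MHz is thus exceeded in this model by an arbitrarily large factor.
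\end{abstract}

\maketitle

\section{Introduction}
Multiple-quantum (MQ) NMR~\cite{baum} both creates spin correlations and measures them. Without relaxation its dynamics is exactly solvable for chains with nearest neighbour interactions~\cite{lacelle,doronin}, and for a spin pair the second order coherence determines the concurrence~\cite{fp08}. Fel'dman and Pyrkov~\cite{fp11} included spin-lattice relaxation by letting the whole density matrix decay with one time $T_{MQ}$. They found that the intensities in pairs and chains are multiplied by $e^{-2\tau/T_{MQ}}$, where $\tau$ is the preparation time. They also found that relaxation lowers the entanglement temperature of a pair from its ideal value, 27~mK at the Larmor frequency 500~MHz. The same limit appears in a recent Lindblad treatment of a dipolar pair~\cite{bochkin}. For short chains, pair concurrences were computed numerically~\cite{furman}. The second moment of the MQ spectrum~\cite{garttner} indicates entanglement at 0.24~K in a calculation for 201 equally coupled spins without relaxation, but in chains this moment is too small to be useful~\cite{lazarev}. Specially designed unitary operations can entangle a thermal state of $N$ spins at a polarization of order $1/N$~\cite{yu}. To our knowledge it has not been established whether MQ dynamics of a relaxing chain can do anything comparable. For free fermions, Ref.~\cite{eisert} bounds the negativity of Gaussian states, whereas a relaxing spin chain is not in a Gaussian state. The fermionic entanglement which survives at all temperatures~\cite{banuls,matsuda} refers to a different notion of separability and does not imply entanglement of the spins.

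In this paper every spin of the chain relaxes on its own. In Sec.~\ref{s2} we obtain the MQ intensities and their non-exponential decay law. Our starting point is the known fact that such relaxation preserves the space of Jordan--Wigner bilinears~\cite{teretenkov,pocklington}. In Sec.~\ref{s3} we extend the relation between intensities and concurrence of Ref.~\cite{fp11} to any number of spins, as an inequality. We use it to prove entanglement up to a temperature proportional to $\min(N,\sqrt{DT_{MQ}})$. In Sec.~\ref{s4} we prove that no other use of the MQ signals can improve this law by more than a constant factor. The main result is \eq{main}.

\section{MQ NMR of spin chains with local spin-lattice relaxation}
\label{s2}
Let an open chain of $N$ spins $1/2$ start from the equilibrium state
\begin{equation}
\rho_{eq}=\frac{e^{\beta I_z}}{\tr e^{\beta I_z}},\qquad \beta=\frac{\hbar\omega_0}{k_BT}.
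\end{equation}
Here $\omega_0$ is the Larmor frequency and $I_z=\sum_jI_{zj}$. The polarization of each spin is $p=\tanh(\beta/2)$. On the preparation period the averaged Hamiltonian is~\cite{baum,lacelle}
\begin{equation}
\label{H}
H_{MQ}=-\frac D2\sum_{j=1}^{N-1}\left(I_j^+I_{j+1}^++I_j^-I_{j+1}^-\right),\quad D>0.
\end{equation}
As in Ref.~\cite{fp11}, relaxation in the rotating frame leads to the maximally mixed state at the rate $\Gamma=1/T_{MQ}$. We apply this rule to each spin separately:
\begin{equation}
\label{master}
\frac{d\rho}{dt}=-i[H_{MQ},\rho]+\frac\Gamma4\sum_{j,\alpha}\left(\sigma_{\alpha j}\rho\,\sigma_{\alpha j}-\rho\right),
\end{equation}
where $\sigma_{\alpha j}=2I_{\alpha j}$ and $\alpha=x,y,z$. The last term damps a product of Pauli matrices on $n$ different spins at the rate $n\Gamma$. We will see that relaxation introduces a length, in lattice spacings,
\begin{equation}
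\Lambda=\sqrt{DT_{MQ}}.
\end{equation}

The evolution period is a rotation $e^{-i\varphi I_z}$, short enough for relaxation to be neglected. The mixing period lasts $\tau$ and obeys \eq{master} with $-H_{MQ}$. The intensities are defined by the final magnetization, $(2/N)\langle I_z\rangle=\sum_nJ_n(\tau)e^{-in\varphi}$. For $N=2$ this is the normalization of Ref.~\cite{fp11}.

Following Ref.~\cite{doronin}, we turn all even spins by $\pi$ about the $x$ axis. This changes neither entanglement nor the relaxation term, and we keep this frame throughout. With the fermion operators $c_j=\prod_{m<j}(-\sigma_{zm})I_j^-$, put $E_{jl}=c_j^\dagger c_l-\delta_{jl}/2$. Then $E_{jj}=I_{zj}$ and
\begin{equation}
\label{string}
E_{jl}=I_j^+\prod_{j<m<l}(-\sigma_{zm})\,I_l^-,\qquad j<l.
\end{equation}
The Hamiltonian becomes $\sum h_{jl}E_{jl}$, where the nonzero elements of $h$ are $h_{j,j\pm1}=-D/2$. The operator $I_z$ becomes $\sum S_{jl}E_{jl}$, where $S$ is diagonal with the elements $s_j=(-1)^{j+1}$.

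The operator $E_{jl}$ acts on $|j-l|+1$ spins. Therefore the correlation matrix $G_{jl}=2\tr(\rho E_{lj})$ obeys a closed equation~\cite{teretenkov,pocklington}. At any temperature $G(t)=pe^{-\Gamma t}F(t)$, where $F(0)=S$ and
\begin{equation}
\label{F}
\frac{dF_{jl}}{dt}=-i[h,F]_{jl}-\Gamma|j-l|F_{jl}.
\end{equation}
The Heisenberg evolution of $I_z$ on the mixing period is governed by the same equation and gives $e^{-\Gamma\tau}\sum F_{jl}(\tau)E_{jl}$. The signal is thus $(p/N)e^{-2\Gamma\tau}\tr(Fe^{-i\varphi S}Fe^{i\varphi S})$. It contains only the orders $0$ and $\pm2$:
\begin{equation}
\label{J}
\begin{split}
J_0&=\frac{pe^{-2\Gamma\tau}}{N}\sum_{j-l\ {\rm even}}|F_{jl}(\tau)|^2,\\
J_{\pm2}&=\frac{pe^{-2\Gamma\tau}}{2N}\sum_{j-l\ {\rm odd}}|F_{jl}(\tau)|^2 .
\end{split}
\end{equation}
The model of Ref.~\cite{fp11} corresponds to omitting the last term of \eq{F}. Since $Sh=-hS$, the solution is then $F^0(t)=e^{-2iht}S$.

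Below $\|A\|$ is the operator norm and $\|A\|_r=(\tr|A|^r)^{1/r}$. Let $X={\rm diag}(1,\dots,N)$, and let $\xi_t$ be the Cauchy process, which has independent increments and $\overline{e^{ia\xi_t}}=e^{-\Gamma|a|t}$. The last term of \eq{F}, acting alone, replaces a matrix $A$ by the average of $e^{i\xi_tX}Ae^{-i\xi_tX}$. By the Trotter formula, the propagator of \eq{F} increases none of the above norms. In particular,
\begin{equation}
\label{contr}
\|F(t)\|\le1.
\end{equation}

Consider now $N\to\infty$. In the Dyson expansion of $F$ in $h$, the term of order $m$ has norm at most $(2D\tau)^m/m!$. Its rows lying more than $m$ sites from the ends are those of the infinite chain. Hence the limit of \eq{J} can be calculated on the infinite chain, where $F_{jl}=s_jg_{j-l}$ and
\begin{equation}
\frac{dg_n}{dt}=-iD(g_{n+1}+g_{n-1})-\Gamma|n|g_n,\quad g_n(0)=\delta_{n0}.
\end{equation}
The first term multiplies $g(k)=\sum_ng_ne^{ink}$ by $-2iD\cos k$, and the second generates the random shift $k\to k+\xi_t$. The Feynman--Kac formula gives the exact solution
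\begin{equation}
\label{FK}
g(k,\tau)=\overline{\exp\Big[-2iD\int_0^\tau\cos(k+\xi_t)\,dt\Big]}.
\end{equation}
This is analogous to the Lorentzian spectral diffusion of Klauder and Anderson~\cite{klauder}, with the wave number in place of the frequency.

Replace $\cos(k+\xi_t)$ by $\cos k-\xi_t\sin k$. The integral $\int_0^\tau\xi_tdt=\int_0^\tau(\tau-t)d\xi_t$ has the Lorentzian distribution of half-width $\Gamma\tau^2/2$, so the average becomes
\begin{equation}
\psi(k)=\exp\left(-2iD\tau\cos k-D\Gamma\tau^2|\sin k|\right).
\end{equation}
The replacement changes the phase in \eq{FK} by at most $D\tau\xi_*^2$, where $\xi_*=\sup_{t\le\tau}|\xi_t|$. L\'evy's inequality for symmetric processes with independent increments gives $P(\xi_*>a)\le2P(|\xi_\tau|>a)\le4\Gamma\tau/(\pi a)$. Consequently,
\begin{multline}
|g-\psi|\le\overline{\min(2,D\tau\xi_*^2)}\\
\le\frac{4\Gamma\tau}{\pi}\int_0^2\sqrt{\frac{D\tau}{z}}\,dz\le4\Gamma\tau\sqrt{D\tau}.
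\end{multline}
Even and odd $n$ are selected by $[g(k)\pm g(k+\pi)]/2$. Using Parseval's identity and $|g|,|\psi|\le1$, we obtain
\begin{equation}
\label{law}
\begin{split}
J_0&=pe^{-2\Gamma\tau}\Big[\int_0^\pi\!\frac{dk}\pi\,w_k\cos^2(2D\tau\cos k)+\epsilon_0\Big],\\
J_{\pm2}&=\frac p2e^{-2\Gamma\tau}\Big[\int_0^\pi\!\frac{dk}\pi\,w_k\sin^2(2D\tau\cos k)+\epsilon_2\Big],\\
w_k&=e^{-2D\Gamma\tau^2\sin k},\qquad|\epsilon_{0,2}|\le8\Gamma\tau\sqrt{D\tau}.
\end{split}
\end{equation}
At $\tau=x\sqrt{T_{MQ}/D}$ the errors are at most $8x^{3/2}\Lambda^{-1/2}$. For fixed $x$ and $\Lambda\to\infty$ the total intensity $J=J_0+J_2+J_{-2}$ therefore tends to
\begin{equation}
\label{scaling}
J=\frac p\pi\int_0^\pi e^{-2x^2\sin k}\,dk.
\end{equation}
This function falls off as $p/(\pi x^2)$ at large $x$. The coherences thus decay while the exponential factor of Ref.~\cite{fp11} is still close to one. A decay on this time scale is expected from the general connection between echoes and operator size~\cite{schuster}; \eq{law} gives its form for the MQ experiment.

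\section{Entangled states of the chain in MQ NMR}
\label{s3}
Cut the chain between the spins $q$ and $q+1$. For a pure state with the Schmidt decomposition $\sum_i\sqrt{\lambda_i}\,|i\rangle|i\rangle$ put $C_q=2\sum_{i<k}\sqrt{\lambda_i\lambda_k}$. For a mixed state take the least average of this quantity over decompositions into pure states. This is the convex-roof extended negativity~\cite{lee}, up to normalization. It vanishes exactly on the states separable across the cut, and for two spins it is the concurrence~\cite{wootters}.

For any $N\times N$ matrix $A$, denote by $A^{(q)}$ its block with $j\le q<l$. In this block $E_{jl}=a_j\otimes b_l$, where
\begin{equation}
a_j=I_j^+\!\!\prod_{j<m\le q}\!\!(-\sigma_{zm}),\qquad b_l=\!\!\prod_{q<m<l}\!\!(-\sigma_{zm})\,I_l^-.
\end{equation}
Each of the two families obeys the fermion anticommutation relations. We combine two known ideas, namely that anticommuting observables cannot have large averages together~\cite{toth} and that separability restricts the trace norm of a correlation matrix~\cite{vicente}.

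The operator $A=\sum_j(u_ja_j+w_ja_j^\dagger)$ satisfies $AA^\dagger+A^\dagger A=|u|^2+|w|^2$. Hence $\|A\|^2\le|u|^2+|w|^2$, and $A^2=|u|^2$ if $w=u^*$. For the vectors $\mathbf a^{ik}$ with the components $\langle i|a_j|k\rangle$ this means
\begin{equation}
|\mathbf a^{ik}|^2+|\mathbf a^{ki}|^2\le1,\qquad|\mathbf a^{ii}|\le\tfrac12 .
\end{equation}
The vectors $\mathbf b^{ik}$ built from $b_l$ obey the same bounds. In a pure state the complex conjugate of $G^{(q)}$ is $2\sum_{i,k}\sqrt{\lambda_i\lambda_k}\,\mathbf a^{ik}(\mathbf b^{ik})^T$. The terms with $i=k$ contribute at most $1/2$ to the trace norm. By the Cauchy--Schwarz inequality, the two terms belonging to a pair $i<k$ contribute at most $2\sqrt{\lambda_i\lambda_k}$. Since the trace norm is convex, every state of the chain satisfies
\begin{equation}
\label{crit}
C_q\ge\|G^{(q)}\|_1-\tfrac12 .
\end{equation}
For the spin pair of Ref.~\cite{fp11} the right hand side is $\sqrt{p(J_2+J_{-2})}-1/2$. This is the expression for the concurrence found there, less the term $p^2e^{-\Gamma\tau}/2$.

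To express the bound through the intensities, introduce
\begin{equation}
\label{W}
W(\tau)=-e^{\tau/T_{MQ}}\left(\frac{T_{MQ}}2\frac{dJ}{d\tau}+J\right).
\end{equation}
This quantity measures the excess of the decay over the simple exponential law. Equations (\ref{F}) and (\ref{J}) give $W=pe^{-\Gamma\tau}\mu$, where
\begin{equation}
\label{mu}
\mu=\frac1N\sum_{j,l}|j-l||F_{jl}|^2=\frac2N\sum_{q=1}^{N-1}\|F^{(q)}\|_2^2 .
\end{equation}
The second equality holds because $|j-l|$ cuts separate $j$ from $l$. By \eq{contr}, $\|F^{(q)}\|_2^2\le\|F^{(q)}\|_1$. Summing \eq{crit} over the cuts, we find
\begin{equation}
\label{witness}
\sum_{q=1}^{N-1}C_q(\tau)\ge\frac N2\,[W(\tau)-1]+\frac12 .
\end{equation}
Thus the state prepared according to \eq{master} is entangled whenever the measured $W$ reaches one.

We now show that this happens at a small polarization. Let $y=2D\tau$ satisfy
\begin{equation}
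\label{range}
10\le y\le N_*,\qquad N_*=\min(\Lambda,N/10).
\end{equation}
We first estimate the moments without relaxation,
\begin{equation}
\mu_r=\frac1N\sum_{j,l}|j-l|^r|U_{jl}|^2,\qquad U=e^{-2ih\tau},
\end{equation}
where $|U_{jl}|=|F^0_{jl}(\tau)|$. The velocity matrix $v=i[h,X]$ has the elements $v_{j,j\pm1}=\mp iD/2$. Hence $\|v\|\le D$, $\tr v^2=\tr h^2=(N-1)D^2/2$ and $\tr v^4\le3ND^4/8$. The commutator $[h,v]$ has only two nonzero elements, of modulus $D^2/2$, at the ends of the diagonal. Thus $\|[h,v]\|_1=D^2$, and $v(t)=e^{iht}ve^{-iht}$ obeys
\begin{equation}
\tr v^2-D^3|t-t'|\le\tr[v(t)v(t')]\le\tr v^2 .
\end{equation}
Since $N\mu_2=\|[X,U]\|_2^2=\|\int_0^{2\tau}v(t)dt\|_2^2$, it follows for every $\tau$ that
\begin{equation}
\label{mu2}
\frac{y^2}2\left(1-\frac1N-\frac{2y}{3N}\right)\le\mu_2\le\frac{y^2}2 .
\end{equation}
In the range (\ref{range}) this gives $\mu_2\ge0.46y^2$.

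Next, $N\mu_4=\|[X,[X,U]]\|_2^2$. We apply the Duhamel formula twice, use $[X,[X,h]]=h$, and estimate the term with two factors $v$ by H\"older's inequality. The result is $\sqrt{N\mu_4}\le2\tau\|h\|_2+(2\tau)^2\|v\|_4^2$, so that
\begin{equation}
\sqrt{\mu_4}\le y/\sqrt2+\sqrt{3/8}\,y^2\le0.684y^2 .
\end{equation}
H\"older's inequality in the form $\mu_2\le\mu_1^{2/3}\mu_4^{1/3}$ now yields
\begin{equation}
\label{mu1}
\mu_1\ge0.45y .
\end{equation}

It remains to include relaxation. The difference $F-F^0$ obeys \eq{F} with zero initial value and the source $-\Gamma|j-l|F^0_{jl}(t)$. By \eq{mu2}, the norm $\|\cdot\|_2$ of the source is at most $\sqrt{2N}\,\Gamma Dt$. The propagator does not increase this norm, so $\|F-F^0\|_2\le\sqrt{N/2}\,\Gamma D\tau^2$. The Cauchy--Schwarz inequality gives
\begin{multline}
\frac1N\Big|\sum_{j,l}|j-l|\,(F^0_{jl})^*(F-F^0)_{jl}\Big|\\
\le\sqrt{\mu_2}\,\frac{\Gamma D\tau^2}{\sqrt2}\le\frac{y^3}{8\Lambda^2}\le\frac y8 .
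\end{multline}
The same inequality with the weight $|j-l|$ then shows that $\sqrt{\mu\mu_1}\ge\mu_1-y/8$. With \eq{mu1} we get $\mu\ge(0.325^2/0.45)y>0.23y$. Finally, $\Gamma\tau=y/(2\Lambda^2)\le0.05$. In the whole range (\ref{range}), therefore,
\begin{equation}
\label{Wlow}
W(\tau)>\frac{py}5=\frac25\,pD\tau .
\end{equation}
Taking $y=N_*$, we see that the chain becomes entangled if $p\ge5/N_*$. The function $\tanh$ is concave on the positive axis and $\tanh0.55>1/2$, so for $N_*\ge10$ this condition holds whenever
\begin{equation}
\label{Tlow}
T\le\frac{\hbar\omega_0}{11k_B}\min\left(\sqrt{DT_{MQ}},\frac N{10}\right).
\end{equation}
For example, take $\omega_0=2\pi\cdot500\cdot10^6$~s$^{-1}$ and $D=4\pi\cdot1307$~s$^{-1}$ as in Ref.~\cite{fp11}, with $N\ge10\Lambda$. The right hand side is about 0.28~K for $T_{MQ}=1$~s and 2.8~K for $T_{MQ}=100$~s.

The absence of a fixed limit is not due to our choice of the relaxation term. In the model of Ref.~\cite{fp11} one has $G=pe^{-\Gamma\tau}F^0$, and Eqs.~(\ref{crit}), (\ref{mu}) prove entanglement when $pe^{-\Gamma\tau}\mu_1\ge1$. The estimate (\ref{mu1}) requires only $10\le y\le N/10$. Choosing $y=\min(DT_{MQ},N/10)\ge10$, we find that $p\ge4/y$ is sufficient there.

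\section{Limits on the entanglement temperature}
\label{s4}
Two temperatures should be distinguished. Let $T_E$ be the supremum of the temperatures at which $\rho(\tau)$ is entangled across some cut at some $\tau$. Let $T_W$ be the supremum of those at which, for some cut and some $\tau$, no state separable across this cut has the correlation matrix $G(\tau)$. Clearly $T_W\le T_E$. Since \eq{Tlow} was derived from \eq{crit}, it is a lower bound on both.

The meaning of $T_W$ is as follows. Let the preparation be followed by any sequence of rotations about $z$ and periods of evolution under \eq{master} with $\pm H_{MQ}$. The mean longitudinal magnetization of each spin then depends on the prepared state only through $G(\tau)$. Above $T_W$, for every cut, all these signals are reproduced by a separable state.

To bound $T_W$ we estimate $B=F^{(q)}$ at all times. The subscripts $L$ and $R$ will denote the diagonal blocks to the left and to the right of the cut. Let $d=|X-q-1/2|$ be the distance from the cut. For $j\le q<l$ we have $|j-l|=d_{jj}+d_{ll}$, so \eq{F} gives
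\begin{equation}
\begin{split}
\frac{dB}{dt}&=-(\Gamma d_L+ih_L)B-B(\Gamma d_R-ih_R)+Y,\\
Y&=-i\left(h^{(q)}F_R-F_Lh^{(q)}\right).
\end{split}
\end{equation}
The block $h^{(q)}$ has the single nonzero element $-D/2$, and so $\|Y\|_1\le D$ by \eq{contr}. The matrices $P_{L,R}(s)=\exp[-s(\Gamma d_{L,R}\pm ih_{L,R})]$ have norms at most one. For $0\le s\le\tau$ the Duhamel formula therefore yields
\begin{equation}
\label{duh}
\|B(\tau)\|_1\le\|P_L(s)B(\tau-s)P_R(s)\|_1+Ds .
\end{equation}
Approximate $P_L(s)$ by a Trotter product of $n$ unitary factors and $n$ factors $e^{-s\Gamma d_L/n}$. By H\"older's inequality, its norm $\|\cdot\|_2$ is at most $\|e^{-s\Gamma d_L/n}\|_{2n}^n=\|e^{-s\Gamma d_L}\|_2$; this is Bernstein's inequality~\cite{bernstein}. The same applies to $P_R$, so
\begin{equation}
\|P_{L,R}(s)\|_2^2\le\sum_{m\ge0}e^{-(2m+1)\Gamma s}\le\frac1{2\Gamma s}.
\end{equation}
As $\|B\|\le1$, \eq{duh} gives $\|B(\tau)\|_1\le1/(2\Gamma s)+Ds$. We take $s=(2D\Gamma)^{-1/2}$. If $\tau$ is smaller than this value, we take $s=\tau$ in \eq{duh} and use $B(0)=0$. In both cases, for all $N$, $q$ and $\tau$,
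\begin{equation}
\label{Bup}
\|G^{(q)}(\tau)\|_1\le\sqrt2\,p\Lambda .
\end{equation}

Suppose now that $p(1+2\sqrt2\Lambda)\le1$. We construct a separable state with the same $G$. Write the singular value decomposition of the block as $2\langle E_{jl}\rangle=\sum_r\kappa_ru_{rj}w_{rl}$, with unit vectors $u_r$ and $w_r$. The operators $A_r=\sum_ju_{rj}a_j^\dagger+{\rm h.c.}$ and $B_r=\sum_lw_{rl}b_l^\dagger+{\rm h.c.}$ are traceless and square to one. Hence
\begin{equation}
\rho_r=2^{-N}(1+A_r)\otimes(1+B_r)
\end{equation}
is a product state. In it $2\langle E_{jl}\rangle=u_{rj}w_{rl}/2$ for $j\le q<l$, while the diagonal blocks of the correlation matrix vanish by parity. Mixing the $\rho_r$ with the weights $2\kappa_r$ reproduces $G^{(q)}$.

By \eq{Bup}, the total weight used is $\eta=2\|G^{(q)}\|_1\le1-p$. Since $\|G\|\le p$, the eigenvalues $\nu$ of $G_L/(1-\eta)$ and $G_R/(1-\eta)$ lie in $[-1,1]$. In each segment, occupy the corresponding fermion modes independently with the probabilities $(1+\nu)/2$. This gives a product state of the two segments with $\langle a_j\rangle=\langle b_l\rangle=0$. Adding it with the weight $1-\eta$ completes the construction. Because $p\le\beta/2$, we conclude that
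\begin{equation}
\label{TWup}
k_BT_W\le\hbar\omega_0\left(\sqrt2\,\Lambda+\tfrac12\right).
\end{equation}

We turn to the separability of $\rho(\tau)$ itself. Equation (\ref{master}) describes Hamiltonian evolution interrupted by random pulses $\sigma_{\alpha j}$, each occurring at the rate $\Gamma/4$. Every history of pulses leads to a Gaussian state~\cite{pocklington}, and it is enough to prove that each of these states is separable.

Introduce $\gamma_{2j-1}=c_j+c_j^\dagger$ and $\gamma_{2j}=i(c_j^\dagger-c_j)$. Put $\gamma(z)=\sum_rz_r\gamma_r$, so that $\|\gamma(z)\|=|z|$ for real $z$. For a real antisymmetric matrix $M$ put $Q(M)=(i/4)\sum M_{rr'}\gamma_r\gamma_{r'}$. Then
\begin{equation}
\label{rot}
e^{sQ(M)}\gamma(z)e^{-sQ(M)}=\gamma(e^{isM}z).
\end{equation}
For a given history the state is proportional to $e^{\beta Q(M)}$ with an orthogonal antisymmetric $M$. Indeed, this is true initially. A pulse only changes the signs of some $\gamma_r$. Between pulses $dM/dt=[A,M]$, where $Q(A)$ is the Hamiltonian.

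The block $M^{(q)}$ connecting the two segments is initially zero, and pulses do not change its trace norm. The block $A^{(q)}$ has two nonzero singular values, both $D/2$. The diagonal blocks of $A$ only rotate $M^{(q)}$, while the source $A^{(q)}M_R-M_LA^{(q)}$ has trace norm at most $2D$. In addition, $\|M^{(q)}\|_1$ cannot exceed the rank of this block. Hence
\begin{equation}
\|M^{(q)}\|_1\le2m,\qquad m=\min(D\tau,q,N-q).
\end{equation}

Let $M_0$ be the block diagonal part of $M$, and write $\beta Q(M)=K+V$ with $K=\beta Q(M_0)$. The singular value decomposition of $M^{(q)}$ gives
\begin{equation}
V=\frac{i\beta}2\sum_n\chi_n\gamma(u_n)\gamma(w_n),\qquad\sum_n\chi_n\le2m,
\end{equation}
where $\chi_n\ge0$, and $u_n$, $w_n$ are real unit vectors in the left and right segments. As in separability proofs for Gibbs states~\cite{bakshi}, we factor out a product operator and show that the rest is close to the identity:
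\begin{equation}
e^{K+V}=e^{K/2}\,\Omega\,e^{K/2},\quad\Omega=\mathcal T\exp\int_{-1/2}^{1/2}V(s)\,ds,
\end{equation}
where $V(s)=e^{-sK}Ve^{sK}$ and $\mathcal T$ denotes ordering in $s$.

Let $\|O\|_\pi$ be the least value of $\sum\|A_n\|\|B_n\|$ over the decompositions $O=\sum A_n\otimes B_n$ across the cut. This norm is submultiplicative. By \eq{rot}, each term of $V(s)$ is a product operator across the cut. Expanding the exponential and using $\|M_0\|\le1$, we find $\|\gamma(e^{-is\beta M_0}u_n)\|\le e^{\beta|s|}$, and likewise for $w_n$. So $\|V(s)\|_\pi\le\beta me^{2\beta|s|}$, and
\begin{equation}
\|\Omega-1\|_\pi\le\exp[m(e^\beta-1)]-1 .
\end{equation}

A Hermitian $\Omega$ with $\|\Omega-1\|_\pi\le1$ is separable (compare Ref.~\cite{gurvits}). To see this, recall that a matrix of norm one is a convex combination of unitary matrices. Thus $\Omega-1=\sum t_nU_n\otimes U_n'$ with unitary $U_n,U_n'$, $t_n\ge0$ and $\sum t_n\le1$. Taking the Hermitian part, we see that $\Omega$ is a convex combination of the identity and the operators $1+(U_n\otimes U'_n+{\rm h.c.})/2$. Each of these is nonnegative and diagonal in a product basis.

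The factor $e^{K/2}$ is a product across the cut and preserves separability. We have proved that, for any $T_{MQ}$,
\begin{equation}
\label{sep}
C_q(\tau)=0\quad\text{if}\quad(e^\beta-1)\min(D\tau,q,N-q)\le\ln2 .
\end{equation}
The minimum is at most $N/2$, and $1/\ln(1+z)\le1/z+1/2$. Therefore $k_BT_E/\hbar\omega_0\le N/(2\ln2)+1/2\le N$.

Together with Eqs.~(\ref{Tlow}) and (\ref{TWup}), this gives for all $N\ge100$ and $\Lambda=\sqrt{DT_{MQ}}\ge10$
\begin{equation}
\label{main}
\begin{gathered}
\frac1{11}\min\Big(\Lambda,\frac N{10}\Big)\le\frac{k_BT_W}{\hbar\omega_0}\le\min\Big(\frac32\Lambda,N\Big),\\
T_W\le T_E\le N\hbar\omega_0/k_B .
\end{gathered}
\end{equation}
So $T_W$ is determined within constant factors throughout this range, and the same is true of $T_E$ for chains with $N\le10\Lambda$. For much longer chains we have not proved a matching upper bound on $T_E$: entanglement invisible to the MQ signals is not excluded there. Equations (\ref{Wlow}) and (\ref{sep}) also locate the moment at which entanglement first appears. For $5/N_*\le p\le1/2$ it lies between $D\tau=(1-p)\ln2/(2p)$ and $D\tau=5/(2p)$.

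These statements concern the model of Eqs.~(\ref{H}) and (\ref{master}). They involve times $D\tau\gg1$, at which the neglected couplings of more distant spins matter in a real dipolar chain~\cite{fp11,zhang}. The numerical examples above are therefore not predictions for a particular crystal. The inequality (\ref{crit}) holds regardless of the dynamics.

To conclude, the entanglement threshold of a spin pair does not carry over to a chain. A longer preparation period compensates for a weaker polarization, until relaxation cuts off the correlations across a bond at the length $\sqrt{DT_{MQ}}$. The accompanying excess decay of the MQ NMR signal is itself a witness of the entanglement.

\end{document}
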